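\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\CP}{{\mathbb {CP}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sm}{\setminus}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title[Homotopy types of spaces of homogeneous polynomials]{Homotopy types of
spaces of homogeneous polynomials in $\R^2$ without multiple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine, for all $d\ge k\ge 3$, the homotopy type and the integral
cohomology ring of the space $X_{d,k}$ of real binary forms of degree $d$
having no real zero of multiplicity $k$ or more. The cohomology groups of this
space were found by V.~A.~Vassiliev \cite{V98}, and we use his theorem. (For
$k=2$ every component is homotopy equivalent to a circle or a point, so nothing
remains to be done.)

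In the affine problem, concerning monic polynomials in one variable, the
homology was calculated by V.~I.~Arnold \cite{A89}. For $k\ge4$ the homotopy
type is known too. It is a skeleton of the loop space $\Omega S^{k-1}$, and so
is the space of $k$-tuples of monic polynomials of equal degrees without common
real roots; see \cite{V}, \cite{KY00}, \cite{KY18}, and also \cite{Mo}. The
subsequent results on binary forms known to us concern homology groups or a
stable range of dimensions: see \cite{V14} for non-resultant systems and
\cite{KSW2} for general restrictions on the multiplicities.

For forms the based loop space has to be replaced by a free one, possibly
twisted. The difficulty is the class of dimension $d-2[d/k]$, which in
\cite{V98} is produced by the zero polynomial. Depending on $d$ modulo $k$ and
on the parity of $k$, the corresponding cell behaves in three different ways.

To control it, we split a $k$-fold zero into $k$ zeros with a common real part
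and move them far apart. After a rescaling of coefficients, as in Viro's
patchworking \cite{Vi}, the discriminant turns into a resultant. We then
identify the complement of the resultant with a sublevel set of the energy of
paths in $S^{k-1}$. This step combines Crofton's formula, the Sturm--Hurwitz
count of sign changes, and a convex duality in the spirit of \cite{Ag}.

\section{Main result}

{\sc Notation.} Let $d\ge k\ge3$ and $X=X_{d,k}$. Put
$$d=mk+r,\quad 0\le r<k,\qquad n=k-2,\qquad s=d-2m=mn+r.$$
We identify a form of degree $d$ with its restriction to the unit circle,
$$f(t)=\sum c_\nu e^{i\nu t},\qquad \nu=-d,-d+2,\dots,d,\qquad
c_{-\nu}=\bar c_\nu .$$

For an orthogonal involution $g$ of $\R^k$, let $L_g$ be the Hilbert manifold
of $H^1$-maps $\gamma:\R\to S^{k-1}$ with $\gamma(t+\pi)=g\gamma(t)$. Set
$$E(\gamma)=\frac1\pi\int_0^\pi|\dot\gamma|^2dt,\qquad
\Lambda_m(g)=\{\gamma\in L_g: E(\gamma)<(m+1)^2\}.$$
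Up to homotopy, $L_g$ is the space of nowhere zero sections of a vector bundle
over $\R/\pi\Z$, so it depends only on $\det g$. Put $L=L_{(-1)^d\Id}$. For
even $kd$ this is the free loop space of $S^{k-1}$. The normalized vector
$(f,f',\dots,f^{(k-1)})$ defines the {\it jet map} $\psi:X\to L$.
\medskip

{\sc Lemma 1.} {\it The space $L$ is homotopy equivalent to a CW-complex with
one vertex and, for each $p\ge1$, two cells of dimensions $pn$ and $pn+1$. For
$k\ge4$ the homotopy types of its skeleta $L^{(q)}$ do not depend on the choice
of such a complex.}
\medskip

This is proved in \S\,3. For $k=3$ we use the complex constructed there from
the function $E$.
\medskip

{\sc Main Theorem.} {\it 1. If $r=k-1$, then $X\simeq\Lambda_m((-1)^m\Id)$.
The map $\gamma\mapsto\gamma(0)$ makes the latter space a fibre bundle over
$S^{k-1}$, whose fibre is homotopy equivalent to the skeleton
$S^n\cup e^{2n}\cup\dots\cup e^{mn}$ of $\Omega S^{k-1}$.

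2. If $k$ is odd and $r=0$ or $r=k-2$, then $X\simeq L^{(s)}$.

3. In all other cases $X\simeq L^{(mn+1)}\vee S^{s}$.}
\medskip

Unless $d$ and $k$ are both even, the three answers have a common form. Let
$R_{d,k}$ be the space of systems of $r+1$ real binary forms of degree $m$ and
$k-r-1$ forms of degree $m-1$ with no common zero in $\R^2\sm0$.
\medskip

{\sc Theorem 2.} {\it If $d$ or $k$ is odd, then
$$X\simeq R_{d,k}\simeq\Lambda_m(g),\qquad
g=(-1)^m(\Id_{r+1}\oplus-\Id_{k-r-1}).$$
If moreover $k\ge4$ and $d\ge6$, then $X$ is diffeomorphic to $R_{d,k}$.}
\medskip

{\bf Main example.} Let $m=1$, and let $d$ or $k$ be odd. The systems consist
of linear forms and constants, so $X$ is homotopy equivalent to the join
$S^{k-r-2}*V_2(\R^{r+1})$, where $V_2$ is the Stiefel manifold of orthonormal
2-frames. In particular $X_{2k-1,k}\simeq V_2(\R^k)$ and
$X_{5,3}\simeq\RP^3$.
\medskip

{\bf The cohomology ring.} Call $p\ge1$ {\it orientable} if $k(d-p-1)$ is
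even. For such $p$ let $G_p$ be the sum of two groups $\Z$ in dimensions $pn$
and $pn+1$. For other $p$ let $G_p$ be $\Z_2$ in dimension $pn+1$.
\medskip

{\sc Theorem A} (Vassiliev \cite{V98}). {\it The group $\tilde H^*(X)$ is the
direct sum of $G_1,\dots,G_m$ and of $\Z$ in dimension $s$, except that $G_m$
is omitted if $k$ is odd and $r=0$.} \quad $\Box$
\medskip

For even $k$ put $c(p,q)=\binom{p+q}p$. For odd $k$ put $c(p,q)=0$ if $pq$ is
odd, and $c(p,q)=\binom{[(p+q)/2]}{[p/2]}$ otherwise. These are the classical
structure constants of $H^*(\Omega S^{k-1})$: its generators $e_p$, of
dimension $pn$, satisfy $e_pe_q=c(p,q)e_{p+q}$. Let $m'=m+1$ if $r=k-1$,
$m'=m-1$ if $k$ is odd and $r=0$, and $m'=m$ otherwise.
\medskip

{\sc Theorem 3.} {\it The group $\tilde H^*(X)$ is the direct sum of cyclic
groups with the following generators:

(a) $x_p$ of dimension $pn$, for orientable $p\le m$;

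(b) $y_p$ of dimension $pn+1$, for $1\le p\le m'$;

(c) $z$ of dimension $s$, if $r\ne k-1$.

The $y_p$ with non-orientable $p$ have order two, and the other generators have
infinite order. With absent generators read as zero,
\begin{equation}\label{ring}
x_px_q=c(p,q)\,x_{p+q},\qquad x_py_q=c(p,q-1)\,y_{p+q},\qquad y_py_q=0,
\end{equation}
and $z\cdot\tilde H^*(X)=0$. The image of $\psi^*$ is spanned by $1$ and the
$x_p,y_p$. In particular, $\psi^*$ is onto exactly when $k$ divides $d+1$.}
\medskip

{\sc Corollary.} {\it Let $3\le k\le d<d'$. Then $X_{d,k}\simeq X_{d',k}$ if
and only if $k$ is odd, $k$ divides $d'$, and $d=d'-2$.}
\medskip

Indeed, by Theorem A only these pairs have equal Betti numbers modulo 2, and
part 2 of the Main Theorem applies to them. \quad $\Box$

\section{Proof of the main theorem}

{\bf Splitting a multiple zero.} The case $k=3$ needs a preliminary fact. We
prove it with the stratification used in \cite{KSW1}.
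\medskip

{\sc Lemma 2.} {\it The group $\pi_1(X_{d,3})$ is solvable, and
$X_{3,3}\simeq S^1$.}
\medskip

{\it Proof.} For $d=3$ the discriminant is the cone over the unknotted curve
$(c_1,c_3)=(3e^{i\theta},e^{3i\theta})$.

For $e\ge3$ let $P_e$ be the space of monic polynomials of degree $e$ whose
real roots are at most double. Stratify it by the sequences of multiplicities
of real roots. All strata are cells, so the dual 2-complex gives a presentation
of $\pi_1(P_e)$. The walls $(1^a,2,1^b)$ give edges $w_{a,b}$, and the strata
$(1^a,2,1^b,2,1^c)$ give relations
$$w_{a,b+c}\,w_{a+b+2,c}=w_{a+b,c}\,w_{a,b+c+2}.$$
Contract the maximal tree formed by the $w_{a,0}$. Taking $c=0$ we get
$w_{a,b}=w_{a,b+2}$, and then $b=0$, $c=1$ gives $w_{a+2,1}=w_{a,1}$. So
$\pi_1(P_e)$ is cyclic. The small loop $w_{a,b+1}w_{a+1,b}^{-1}$ around any
removed stratum $(1^a,3,1^b)$ generates it.

Let $d\ge4$. Apart from a subset of codimension 2, $X_{d,3}$ consists of two
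copies of $P_d$, separated by two walls on which the leading coefficient
vanishes. The walls are copies of $P_{d-1}$. (We omit factors $\R_+$.) Pushing
a wall to either side adds a distant simple root, and hence is onto on $\pi_1$.
By van Kampen's theorem $\pi_1(X_{d,3})$ is generated by a cyclic subgroup and
one element normalizing it. \quad $\Box$
\medskip

A nonzero form has $d$ zeros in $\CP^1=\C/\pi\Z\cup\{\pm i\infty\}$. Thus the
sphere $S^d$ of forms modulo positive factors is a double covering of the space
of conjugation-invariant effective divisors of degree $d$. Fix $h>0$ and put
$\sigma_j=2j-k-1$ for $j=1,\dots,k$. Let $X^h$ be the set of forms for which
the $k$ numbers $f(t+i\sigma_jh)$ do not vanish simultaneously for any real
$t$. Let $U^h$ be the set of forms having fewer than $k$ zeros, counted with
multiplicity, on each segment $\{t+iy:|y|\le(k-1)h\}$. These sets are open, and
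$U^h\subset X\cap X^h$.
\medskip

{\sc Proposition 1.} {\it The inclusions $U^h\subset X$ and $U^h\subset X^h$
are homotopy equivalences. If $k\ge4$, $d\ge6$ and $h$ is small, then $X$ is
diffeomorphic to $X^h$.}
\medskip

{\it Proof.} We work in $S^d$. Stretching the imaginary parts of all zeros by
a factor $\lambda\ge1$ preserves $X$ and maps $U^h$ into itself. For large
$\lambda$ it takes any given compact subset of $X$ into $U^h$. So the first
inclusion is an equivalence.

The map $t+iy\mapsto t+i\,{\rm sgn}(y)\max(|y|-(k-1)h,0)$ collapses our
segments. It induces a map $\phi:S^d\to S^d$, which tends to the identity as
$h\to0$. If the real zeros of $f$ have multiplicities $\mu_l$, then
$\phi^{-1}(f)=\prod_lT_{\mu_l}$. Here
$$T_\mu=\{0\le y_1\le\dots\le y_{[\mu/2]}\le(k-1)h\}$$
is the simplex of symmetric divisors of degree $\mu$ on a segment. Let
$T'_\mu\subset T_\mu$ consist of the divisors containing all the points
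$i\sigma_jh$. It is empty for $\mu<k$, and homeomorphic to $T_{\mu-k}$
otherwise.

Put $Z=X^h\sm U^h$. The set $Z\cap\phi^{-1}(f)$ is empty if all $\mu_l<k$, and
equals $\prod(T_{\mu_l}\sm T'_{\mu_l})$ otherwise. Its cohomology with compact
supports vanishes, since $H^*(T_\mu,T'_\mu)=0$ for $\mu\ge k$. By the Leray
spectral sequence with compact supports and Poincar\'e duality,
\begin{equation}\label{dual}
H_q(X^h,U^h)\cong H_c^{d-q}(Z)=0.
\end{equation}
For $k\ge4$ the complements $\Sigma$, $\Sigma^h$ of $X$, $X^h$ have codimension
$k-1\ge3$. So $U^h\simeq X$ and $X^h$ are simply connected, and the second
inclusion is an equivalence.

For $k=3$ and $\mu\ge3$ the set $T'_\mu$ is a closed face of $T_\mu$. It is
given by $y_{[\mu/2]}=2h$, together with $y_1=0$ if $\mu$ is even. So the sets
$Z\cap\phi^{-1}(f)$ are convex, and (\ref{dual}) holds for every local system
on $X^h$. Consequently $\pi_1(U^h)\to\pi_1(X^h)$ is onto with perfect kernel.
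The kernel is trivial by Lemma 2, and Whitehead's theorem applies.

Finally, let $k\ge4$, $d\ge6$. A fibre of $\phi:\Sigma^h\to\Sigma$ is the union
of the polyhedra $T'_{\mu_l}\times\prod_{j\ne l}T_{\mu_j}$ with $\mu_l\ge k$.
They and all their intersections are contractible. Hence the fibres are
contractible, and this map is a homotopy equivalence \cite{Sm}. Let $N$ be a
smooth regular neighbourhood of the semialgebraic set $\Sigma$. For small $h$
its interior contains $\Sigma^h$, and this inclusion is homotopic to $\phi$.
Take a regular neighbourhood $N^h\subset{\rm int}\,N$ of $\Sigma^h$. As the
codimensions are at least 3, $N\sm{\rm int}\,N^h$ is an $h$-cobordism. An
$h$-cobordism of dimension at least 6 with one end removed is the product of
the other end and $[0,1)$, see \cite{St}. Thus $S^d\sm N^h$ is diffeomorphic to
$S^d\sm N$. \quad $\Box$
\medskip

{\bf Passage to the resultant.} Let $\Phi$ be a linear map from a
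finite-dimensional space $V$ to the smooth sections of a vector bundle over the
circle. Call $\Phi$ {\it regular} if for each $v\ne0$ the zeros $t_l$ of
$\Phi v$ have finite orders $\mu_l$, and $V$ maps onto the direct sum of the
spaces of $(\mu_l-1)$-jets of sections at the points $t_l$. The next lemma is
an instance of Mather's homotopy method.
\medskip

{\sc Lemma 3.} {\it For a smooth family $\Phi_\varepsilon$,
$0\le\varepsilon\le\varepsilon_0$, of regular maps there is a smooth isotopy
$\Psi_\varepsilon$ of $V\sm0$, with $\Psi_0={\rm id}$, such that the zero set
of $\Phi_\varepsilon\Psi_\varepsilon(v)$ does not depend on $\varepsilon$.}
\medskip

{\it Proof.} We look for a smooth vector field $w(v,\varepsilon)$ and smooth
endomorphisms $A(t,v,\varepsilon)$ of the fibres such that
\begin{equation}\label{hom}
(\partial_\varepsilon\Phi_\varepsilon)v+\Phi_\varepsilon w
=A\,\Phi_\varepsilon v .
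\end{equation}
Fix $(v_1,\varepsilon_1)$, and let $t_l$ be the zeros of
$\Phi_{\varepsilon_1}v_1$. By the Malgrange preparation theorem, near
$(t_l,v_1,\varepsilon_1)$ some component of $\Phi_\varepsilon v$ is a unit
times a monic polynomial $Q_l$ in $t$ of degree $\mu_l$. The remainders of
$\Phi_\varepsilon w$ modulo all the $Q_l$ depend linearly on $w$ and smoothly
on $(v,\varepsilon)$. By regularity this linear map is onto at
$(v_1,\varepsilon_1)$, hence also nearby. So we can choose $w$ smoothly making
the left side of (\ref{hom}) divisible by each $Q_l$. Then $A$ exists near each
$t_l$. It also exists elsewhere, since $\Phi_\varepsilon v\ne0$ there.

Equation (\ref{hom}) is affine in $(w,A)$. Partitions of unity, first in $t$
and then in $(v,\varepsilon)$, solve it for $|v|=1$. Extend $w$ and $A$
homogeneously, with degrees 1 and 0. The flow of $w$ is then complete in
$V\sm0$. Along it, each vector $(\Phi_\varepsilon v)(t)$ satisfies a homogeneous
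linear differential equation. \quad $\Box$
\medskip

If $d$ or $k$ is odd, divide the $d+1$ frequencies $\nu$ into consecutive
blocks $I_1,\dots,I_k$ with $I_{k+1-j}=-I_j$, of which $r+1$ have $m+1$
elements and the rest have $m$. If $d$ and $k$ are even, let the two middle
blocks share the frequency 0. In this case $r+2$ blocks, the middle ones among
them, have $m+1$ elements and the rest have $m$. Let $B$ be the set of forms
whose $k$ partial sums $\sum_{\nu\in I_j}c_\nu e^{i\nu t}$ have no common real
zero. These sums define a map $B\to L$, taking values in
$$\{u\in\C^k:u_{k+1-j}=\bar u_j\}\cong\R^k .$$

{\sc Proposition 2.} {\it The space $X^h$ is diffeomorphic to $B$. The
resulting equivalence $X\simeq B$ turns $\psi$ into the map $B\to L$, up to
homotopy and a self-equivalence of $L$.}
\medskip

{\it Proof.} Let $\beta_j$ be the integer midway between $\max I_j$ and
$\min I_{j+1}$. The function $\omega(\nu)=\sum_{j<k}|\nu-\beta_j|$ is even. It
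is the maximum of $k$ affine functions $\ell_j(\nu)=\sigma_j\nu+b_j$, and a
frequency lies in $I_j$ exactly when $\omega(\nu)=\ell_j(\nu)$. Put
$$(\Phi_\varepsilon f)_j(t)=\sum_\nu\varepsilon^{\omega(\nu)-\ell_j(\nu)}
c_\nu e^{i\nu t},\qquad 0\le\varepsilon\le e^{-h}.$$
This family is polynomial in $\varepsilon$, and $\Phi_0f$ consists of the
partial sums. For $\varepsilon>0$,
$$(\Phi_\varepsilon f)_j(t)=\varepsilon^{-b_j}
f_\varepsilon(t+i\sigma_j\log\varepsilon),\qquad\mbox{where }
f_\varepsilon=\sum\varepsilon^{\omega(\nu)}c_\nu e^{i\nu t}.$$

We check regularity; surjectivity may be tested after complexification. For
$\varepsilon>0$ the points $t_l+i\sigma_j\log\varepsilon$ are distinct zeros of
$f_\varepsilon$, of orders at least $\mu_l$. So $k\sum\mu_l\le d$, and Hermite
interpolation applies. For $\varepsilon=0$ some partial sum is not identically
zero, so $\sum\mu_l\le m$. Every block has $m$ consecutive frequencies not
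shared with another block, and we interpolate in each block separately. Lemma 3
and the linear automorphism $f\mapsto f_{e^{-h}}$ now give the diffeomorphism.

For $f\in U^h$ and $0\le u\le h$, take the polynomial of degree $<k$ in $\zeta$
interpolating $f(t+\zeta)$ at the nodes $i\sigma_ju$ (the Taylor polynomial if
$u=0$). It is real and nonzero. Up to constant linear changes of coordinates,
this is a homotopy from $\psi$ to $f\mapsto(f(t+i\sigma_jh))_j$. The maps
$\Phi_\varepsilon\Psi_\varepsilon$ complete the required homotopy. \quad $\Box$
\medskip

A partial sum with $e+1$ independent complex coefficients, multiplied by a
suitable exponential, is an arbitrary complex form of degree $e$, that is, a
pair of real forms. For odd $k$ the middle sum is itself a real form. Thus
$B\cong R_{d,k}$ if $d$ or $k$ is odd. Multiplication by the exponentials is an
isomorphism of bundles, so $\psi$ becomes the map
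$$\iota:R_{d,k}\to L_g,\qquad\iota(F)=F/|F|,$$
with $g$ as in Theorem 2.
\medskip

{\bf Critical points of the energy.} Until Theorem 2 is proved, let $d$ or $k$
be odd, and write $R=R_{d,k}$, $\Lambda=\Lambda_m(g)$. The function $E$
satisfies the Palais--Smale condition on $L_g$ \cite{Gr}. So passing a
nondegenerate critical manifold attaches a disc bundle over it, of rank equal
to the index; see \cite{Kl}.

Let $W_j$ be the eigenspace of $g$ with eigenvalue $(-1)^j$, and
$a_j=\dim W_j$. The critical points are the constants, which form the unit
sphere of $W_0$, and the geodesics $u\cos jt+v\sin jt$ with $j\ge1$ and
$(u,v)\in V_2(W_j)$. The latter have energy $j^2$. Up to a positive factor the
Hessian is $\int\dot\varphi^2$ on tangent fields $\varphi\dot\gamma$, and
$\int(|\dot Y|^2-j^2|Y|^2)$ on fields $Y\perp u,v$. Fourier expansion shows that
the nullity is $2a_j-3=\dim V_2(W_j)$ and that the index is
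$(a_j-2)(j-1)+(k-a_j)j$. Thus level $j$ contributes cells of dimensions
\begin{equation}\label{cells}
\mbox{from }\ jn-a_j+2\ \mbox{ to }\ jn+a_j-1 .
\end{equation}
Since $\chi(V_2)=0$ and $a_0-1\equiv d \pmod 2$, Theorem A gives
\begin{equation}\label{euler}
\chi(\Lambda)=1+(-1)^d=\chi(R).
\end{equation}

{\sc Lemma 4.} {\it (a) If $r\le k-2$, then $\Lambda$ is, up to homotopy, the
$s$-skeleton of this decomposition of $L_g$.

(b) If $r=k-1$, then $\Lambda\subset L_g$ are bundles over $S^{k-1}$, and the
fibre $\Lambda^0$ is, up to homotopy, the $mn$-skeleton of the fibre
$\Omega\simeq\Omega S^{k-1}\simeq S^n\cup e^{2n}\cup\cdots$. The map
$H_q(\Lambda)\to H_q(L_g)$ is injective for any constant coefficients. For
$k\ge4$ it is onto if $q\le mn+1$ or $q=(m+1)n+1$.

(c) Unless $d=k=3$, the map $\pi_1(\Lambda)\to\pi_1(L_g)$ is an isomorphism of
cyclic groups.

(d) For any local system $K$ of rank one over a field, the kernel of
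$H_*(\Lambda;K)\to H_*(L_g;K)$ lies in dimensions of one parity.}
\medskip

{\it Proof.} (a) Both bounds in (\ref{cells}) grow when $j$ is increased by 2.
The upper bounds for $j=m,m-1$ are $s$ and $mn-r$. The lower bounds for
$j=m+1,m+2$ are $s+1$ and $s+1+2(n-r)$.

(b) Here $g=\pm\Id$, so $SO(k)$ acts and $\gamma\mapsto\gamma(0)$ is a bundle
projection. In the fibre the critical manifolds are spheres $S^n$ of index
$(j-1)n$, where $j\ge1$ and $j\equiv m\pmod2$, and also a point if $m$ is even.
This gives the cells. The inclusion identifies $H_*(\Lambda^0)$ with
$H_{\le mn}(\Omega)$. It commutes with the Wang differentials, which raise
dimension by $n$. Comparing their kernels and cokernels gives the rest.

(c) The group $\pi_1(L_g)$ is a quotient of $\pi_2(S^{k-1})$. In case (a) we
have $s\ge2$ unless $d=k=3$. In case (b) we have
$\pi_1(\Lambda^0)=\pi_1(\Omega)$, and we compare the exact homotopy sequences.

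(d) In case (a) the kernel lies in dimension $s$. In case (b) we may assume
that $K$ is nontrivial, so $k=3$. Since $\Omega\simeq S^1\times\Omega S^3$, we
have $H_*(\Omega;K)=0$. Then $H_*(\Lambda^0;K)$ lies in dimension $m$, and
$H_*(\Lambda;K)$ in dimensions $m$ and $m+2$. \quad $\Box$
\medskip

{\bf Short paths and polynomials.} The space $R$ consists of the nowhere zero
elements of the space $\mathcal T$ of trigonometric polynomials $F:\R\to\R^k$
of degree $\le m$ with $F(t+\pi)=gF(t)$. Let $\mathcal U\supset\Lambda$ be the
open set of $\gamma\in L_g$ whose length on $[0,\pi]$ is less than $(m+1)\pi$.
\medskip

{\sc Lemma 5.} {\it For $F\in R$ the path $\iota(F)$ has length at most $m\pi$
on $[0,\pi]$. For each $\gamma\in\mathcal U$ there is $F\in\mathcal T$ with
$\langle F(t),\gamma(t)\rangle>0$ for all $t$.}
\medskip

{\it Proof.} By Crofton's formula, the length of $\gamma$ on $[0,\pi]$ is
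$\pi/2$ times the mean number of zeros of $\gamma_u=\langle\gamma,u\rangle$ on
$[0,2\pi)$, the mean being taken over $u\in S^{k-1}$. For $\gamma=\iota(F)$
this number is at most $2m$ for almost all $u$.

If the second assertion fails for $\gamma$, then 0 lies in the convex hull of
the functionals $F\mapsto\langle F(t),\gamma(t)\rangle$. So
$\sum w_l\langle F(t_l),\gamma(t_l)\rangle=0$ on $\mathcal T$ for some $w_l>0$
and distinct $t_l\in[0,\pi)$. Substitute $F(t)=P(t)u+P(t+\pi)gu$, where $P$ is
any scalar trigonometric polynomial of degree $\le m$. We get
$$\sum w_l\bigl(P(t_l)\gamma_u(t_l)+P(t_l+\pi)\gamma_u(t_l+\pi)\bigr)=0 .$$
For almost all $u$ the values of $\gamma_u$ in this sum are nonzero. If their
cyclic sequence had at most $2m$ sign changes, we could choose $P$ with the
same signs, and the sum would be positive. So $\gamma_u$ has at least $2m+2$
zeros, and $\gamma\notin\mathcal U$. \quad $\Box$
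\medskip

{\it Proof of Theorem 2.} It remains to show that $R\simeq\Lambda$. The
inequality $\langle F,\gamma\rangle>0$ is open in $\gamma$ and convex in $F$. A
partition of unity therefore gives a map $\alpha:\mathcal U\to R$ with
$\langle\alpha(\gamma),\gamma\rangle>0$. Linear homotopies show that
$\alpha\iota\simeq{\rm id}_R$, and that $\iota\alpha$ is homotopic to the
inclusion $\mathcal U\subset L_g$.

Reparametrize $\gamma=\iota(F)$ proportionally to
$\int_0^t(|\dot\gamma|^2+1/4)^{1/2}$, keeping the interval $[0,\pi]$. The speed
becomes less than $m+1/2$. This defines a map $\beta:R\to\Lambda$ homotopic to
$\iota$ in $\mathcal U$, so $\alpha\beta\simeq{\rm id}_R$. If $d=k=3$, both
spaces are homotopy circles and we are done. Otherwise $\alpha|_\Lambda$ is
injective on $\pi_1$ by Lemma 4(c), so $\beta$ induces an isomorphism on
$\pi_1$.

For $K$ as in Lemma 4(d) we have $H_*(\Lambda;K)=H_*(R;K)\oplus\ker\alpha_*$.
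The last summand maps to zero in $H_*(L_g;K)$, so it lies in dimensions of one
parity. By (\ref{euler}) it vanishes. Suppose that the pair $(\Lambda,R)$ has
nonzero homology with coefficients in $\Z[\pi_1]$, and let $M$ be the lowest
such group. It is a finitely generated module over a commutative Noetherian
ring. Hence $M\otimes K\ne0$ for some residue field $K$ of this ring. But
$M\otimes K$ is a homology group of $(\Lambda,R)$ with coefficients in $K$, a
contradiction. So $\beta$ is a homotopy equivalence. \quad $\Box$
\medskip

Note that this equivalence turns $\psi$ into the inclusion
$\Lambda\subset L_g$. Theorem 2 and Lemma 4(b) prove part 1 of the Main
Theorem.
\medskip

{\it Proof of Lemma 1 and of part 2.} Apply Lemma 4(a) and Theorem A in
arbitrarily large degrees. For even $k$ take $r=1$. For odd $k$ take $r=0$ and
degrees of the given parity. We obtain
\begin{equation}\label{HL}
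\tilde H^*(L)\cong G_1\oplus G_2\oplus\cdots .
\end{equation}
For even $k$ the space $L$ is simply connected with free homology, and we take
a minimal CW-complex \cite[\S\,4.C]{Ha}.

For odd $k$ use $E$ on $L_g$ with $g=(-1)^{d+1}{\rm diag}(1,\dots,1,-1)$.
Nonconstant geodesics occur only for $j\equiv d+1\pmod2$. They form the
manifold $V_2(\R^{n+1})$, which has four cells, of dimensions $0,n-1,n,2n-1$.
By (\ref{cells}), level $j$ gives cells of dimensions $(j-1)n+1$, $jn$, $jn+1$,
$(j+1)n$. For odd $d$ the constants form $S^n$. For even $d$ they are two
points, and we contract an edge joining them. This is the required complex.
For $r=0$ and $r=k-2$ the involution of Theorem 2 is conjugate to this $g$, so
part 2 follows from Lemma 4(a).

Let $k\ge4$, and take a cellular equivalence between two complexes as in
Lemma 1. By (\ref{HL}) it is a homology equivalence, and so a homotopy
equivalence, of the $q$-skeleta, except possibly when $q=pn$ with $p$
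non-orientable. In that case it identifies the $(q-1)$-skeleta and has odd
degree on the $q$-cell. The attaching map of this cell has order at most two,
because the $(q+1)$-cell is attached to it with degree $\pm2$. So the attaching
maps of the two $q$-cells correspond. \quad $\Box$
\medskip

{\bf Splitting off the sphere.} In part 3 we have $k\ge4$ and $r\le k-2$, so
$X$ and $L$ are simply connected and $mn\le s\le(m+1)n$.
\medskip

{\sc Lemma 6.} {\it Under the assumptions of part 3, the map
$\psi_*:H_q(X)\to H_q(L)$ is onto for $q\le mn+1$ and is zero for $q>mn+1$.}
\medskip

{\it Proof.} By Theorem A and (\ref{HL}), the second assertion needs proof only
for $q=s=(m+1)n$, that is, for $r=k-2$. If $d$ or $k$ is odd, then
$1\le r\le k-3$, and Lemma 4(a) suffices.

Let $d$ and $k$ be even. Let $B^-\subset B$ be given by $c_0=0$. Define
$B^+\supset B$ by allowing $c_0$ to be complex, with $c_0$ in the block
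$I_{k/2+1}$ and $\bar c_0$ in $I_{k/2}$. As after Proposition 2,
$B^\pm\cong R_{d\pm1,k}$, compatibly with the maps to $L$. (Here
$R_{k-1,k}=\R^k\sm0$, and Lemma 4(b) holds for it with $m=0$.)

If $r=k-2$, then $\psi_*$ factors through $H_s(B^+)=H_s(X_{d+1,k})$, which is
zero by Theorem A. If $r\ge2$, surjectivity follows from Lemma 4(a) for $B^-$.
If $r=0$, Lemma 4(b) for $B^-$ gives it in all required dimensions except $mn$.

To treat this dimension, write elements of $B^+$ as systems $(f_1,\dots,f_k)$,
where $f_1,f_2$ have degree $m$ and the others have degree $m-1$. The subset
$B$ is the one where the coefficient of $e^{-imt}$ in $f_1+if_2$ is real. Let
$f_1=\cos mt$, with zeros $t_1<\dots<t_m$ in $(0,\pi)$. Given
$u_1,\dots,u_m\in S^n\subset\R^{k-1}$, there is a unique $(f_2,\dots,f_k)$
taking the value $u_l$ at each $t_l$ and such that $f_2$ has no term $\cos mt$.
This defines a map $(S^n)^m\to B$. In $L$ it is linearly homotopic to the
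family of broken meridians
$$t\mapsto(\cos mt,\ |\sin mt|\,u_l),\qquad (l-1)\pi/m\le t\le l\pi/m .$$
The class of this family is a Pontryagin product of $m$ generators of
$H_n(\Omega)$. By \cite{BS} it generates $H_{mn}(\Omega)$, which maps onto
$H_{mn}(L)$ by the Wang sequence. \quad $\Box$
\medskip

{\it Proof of part 3.} Put $C=L^{(mn+1)}$ and regard $\psi$ as an inclusion. By
Theorem A and (\ref{HL}), the groups $H_*(X)$ and $H_*(C\vee S^s)$ are
abstractly isomorphic. A surjection between isomorphic finitely generated
Abelian groups is bijective. So by Lemma 6 the kernel of $\psi_*$ is a single
group $\Z$ in dimension $s$, and the pair $(L,X)$ is $(s-1)$-connected.

The map $\pi_{s+1}(L,X)\to\pi_{s+1}(L/X)$ is onto by the Blakers--Massey
theorem, and $\pi_{s+1}(L/X)\to H_{s+1}(L,X)$ is onto by the Hurewicz theorem.
Hence a generator of $\ker\psi_*$ is represented by a map $S^s\to X$ that is
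null-homotopic in $L$.

Next we deform $C\to L$ into $X$. If $r\ge1$, Lemma 6 shows that $(L,X)$ is
$(mn+1)$-connected, and there is no obstruction. If $r=0$, the pair is
$mn$-connected. Then $k$ is even, so the top cell of $C$ is a cycle. The only
obstruction is its image in $H_{mn+1}(L,X)$, which is zero by Lemma 6.

The resulting map $C\vee S^s\to X$ is a homology equivalence of simply
connected spaces. This completes the proof of the Main Theorem. \quad $\Box$
\medskip

{\it Proof of Theorem 3.} We first establish (\ref{ring}) in $H^*(L)$; for the
free loop space this is classical. Consider the Wang sequence
$$H^q(L)\to H^q(\Omega)\stackrel{\theta}{\to}H^{q-n}(\Omega)
\stackrel{\delta}{\to}H^{q+1}(L).$$
Comparison with (\ref{HL}), by induction on $p$, shows that $\theta e_p=0$ for
orientable $p$ and $\theta e_p=\pm2e_{p-1}$ otherwise. Put $y_p=\delta e_{p-1}$,
and for orientable $p$ let $x_p$ be a class restricting to $e_p$. The map
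$\delta$ is $H^*(L)$-linear, which gives the last two relations (\ref{ring}).
The first one holds on $\Omega$. For $k\ge4$ this suffices, since restriction
to $\Omega$ is injective in dimensions divisible by $n$.

Let $k=3$ and let $d$ be even. Then orientable $p,q$ are odd, and
$x_px_q\in H^{p+q}(L)=\Z y_{p+q-1}$. A reflection of $S^2$ acts on this group
as $-1$. Modulo torsion it also changes the signs of $x_p$ and $x_q$. So
$x_px_q=0$.

Let $k=3$ and let $d$ be odd. Then $L=SO(3)\times_{SO(2)}\Omega$, and an orbit
of $SO(2)$ generates $\pi_1(\Omega)=\Z$. So the homotopy quotient of $L$ by
$SO(3)$ is equivalent to the universal covering of $\Omega$, that is, to
$\Omega S^3$. We take for $x_2,x_4,\dots$ the pullbacks of the divided powers
in $H^*(\Omega S^3)$. They satisfy (\ref{ring}).

Now apply $\psi^*$. In part 3 the assertions follow from the decomposition
$C\vee S^s$, as $\psi$ is null-homotopic on $S^s$.

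In part 2 the map $\psi^*$ is bijective below dimension $s$. In dimension $s$
it is injective, and its cokernel embeds in the free group $H^{s+1}(L,X)$. By
Theorem A the cokernel is $\Z$. This gives $z$, whose products vanish because
$X$ is equivalent to a complex of dimension $s$.

In part 1 the Wang sequence of $\Lambda$ shows that the $x_p$ with $p\le m$ and
the $y_p$ with $p\le m+1$ generate the cyclic summands. The remaining classes
vanish on $\Lambda$ for dimensional reasons, except possibly $x_{m+1}$ when
$k=3$. That class enters (\ref{ring}) only for odd $d$. Then it vanishes too,
because the homotopy quotient of $\Lambda$ by $SO(3)$ is equivalent to the
universal covering of $\Lambda^0$, a complex of dimension $m$. \quad $\Box$

\end{document}
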